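# Exact Distance-Finding for Sparse Quantum Codes and Circuits Below the Cluster Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The standard exact method for finding the distance $d$ of an LDPC code or a syndrome-extraction circuit is the connected cluster algorithm. If each check involves at most $w$ error mechanisms, its worst-case cost is $(w-1)^d$, up to a polynomial factor. We give two deterministic algorithms with a smaller exponential base. For every fixed column weight, the first has base $w^{1/3+o(1)}$, essentially the cube root of the cluster base. The second has an explicit base proportional to $\sqrt{w-1}$ and gives an improvement at small weights. For bivariate bicycle codes it replaces $5^d$ by $3.61^d$. We also show that the exponent $1/3$ is optimal for methods that tabulate a half-way syndrome of every minimum-weight logical error. The results apply to classical codes, stabiliser codes and detector error models. They are worst-case theorems, and no timings are reported.

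## 1 Introduction

The distance of a code or circuit is the size of the smallest set of faults that changes the logical information without being detected. A heuristic search can exhibit such a set and so bound the distance from above. The expensive step is to prove that no smaller set exists.

Webster, Jacob and Higgott [1] compared the main exact methods for this task. On seven of their nine data sets of CSS codes and circuits they recommend the connected cluster algorithm of Dumer, Kovalev and Pryadko [2]. This algorithm grows an error by repeatedly choosing a violated check and branching on the at most $w-1$ ways to repair it. The resulting cost of $(w-1)^d$ is most severe for circuits, where one example in [1] has $w=270$.

It is natural to try to build two halves of a logical error separately and then match their syndromes. The difficulty is that a search for one half cannot tell which violated checks it should repair and which it should leave to the other half. In this work we show that this information can be made cheap. We then show that, with many more than two parts, one can go below the square root.

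## 2 Contribution of this Work

Throughout, the check matrix has $n\ge2$ columns, row weight at most $w\ge 2$ and column weight at most $\ell\ge3$. The symbol $C$ denotes a constant that depends only on $\ell$ and $\varepsilon$.

Our main result is the following.

**Theorem 1 (ClusterJoin).** For every $\ell$ and $\varepsilon>0$, the distance and a minimum-weight logical error can be found deterministically in time
$$n^{C}\,\bigl(C\,w^{1/3+\varepsilon}\bigr)^{d}.$$

The constant in the base is large, so we also prove a bound suited to small $w$. Define
$$c_\ell=\frac{\ell}{2}\Bigl(\frac{\ell}{\ell-2}\Bigr)^{\ell/2-1}<\frac{e\ell}{2},\qquad \beta=\sqrt{c_\ell\,(w-1)}.$$

**Theorem 2 (SplitCluster).** For every $\ell$ and $0<\varepsilon<1$, the same task can be done deterministically in time $n^{C}(\ell w)^{\varepsilon d}\beta^{d}$.

We have $\beta<w-1$ whenever $w\ge1.36\,\ell+1$. Theorem 3, in Section 5, shows that the exponent in Theorem 1 is optimal for a natural class of methods that contains ClusterJoin.

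| Algorithm | Exponential base | Memory |
|---|---|---|
| Connected cluster [2] | $w-1$ | polynomial |
| SplitCluster | arbitrarily close to $\sqrt{c_\ell(w-1)}$ | exponential |
| ClusterJoin | $w^{1/3+o(1)}$ as $w\to\infty$ | exponential |

*Table 1: Worst-case bounds for fixed column weight.*

## 3 Background

### 3.1 Distance of Codes and Circuits

An instance consists of binary matrices $H$ and $L$ with $n$ columns. We call the columns *bits* and the rows of $H$ *checks*, and we fix an order on the checks. Zero rows of $H$ and dependent rows of $L$ are discarded. The weight bounds apply to $H$ only.

For a set $A$ of bits, the syndrome $\sigma(A)$ is the set of checks that meet $A$ an odd number of times. We write $\lambda(A)$ for the sum of the corresponding columns of $L$, and $\oplus$ for symmetric difference. A *logical error* is a set $V$ with $\sigma(V)=\emptyset$ and $\lambda(V)\ne0$. The distance $d$ is the least size of a logical error. We assume that one exists, which Gaussian elimination can verify.

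As explained in [1], this formulation covers:

- classical codes, with $L$ the identity;
- each sector of a CSS code;
- general stabiliser codes, in the three-block representation;
- circuits, with $H$ and $L$ the detector and observable matrices.

A minimum-weight logical error $V$ is *irreducible*, meaning that no nonempty proper subset has empty syndrome [2]. Indeed, such a subset or its complement in $V$ would be a lighter logical error.

Each of our algorithms runs a test for $b=1,2,\dots$ and stops at the first success. It suffices that the test returns only logical errors of weight at most $b$, and that it returns one when $b=d$.

### 3.2 Computational Complexity of Distance Finding

Distance-finding is NP-hard [3], even for regular LDPC codes [4]. For $\ell\le2$ it is a shortest-path problem.

Among bounds of the form $\mathrm{poly}(n)\,\gamma^d$ with $\gamma$ depending only on the weights, the best that we know of is the cluster bound $\gamma=w-1$ of [2]. In the three-block representation this sharpens to $w-2$. Recent work on weight-six bicycle codes still states the bound $O(5^d)$ [5].

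The solvers of Lee [6] and of Cheng, Guo and Pan [7] are far faster in practice than those compared in [1]. Between them they use pruning, symmetry, completion tables and bidirectional trellis search. We know of no general worst-case bound for them with a smaller base.

Meeting in the middle is itself an old idea. The matching bipartition method [1, 8] costs about $(2en/d)^{d/2}$, so its base grows with $n/d$. Bidirectional trellis search goes back to [9]. Bounds that are exponential in $n$ or in a trellis width are incomparable with ours.

ClusterJoin borrows the technique of splitting a relation by degrees [10, 11]. This technique underlies the evaluation of database queries in submodular-width time [12, 13]. Queries in which each variable occurs twice are studied in [14]. The new ingredients here are the colouring argument of Section 4.1, the reduction of Section 4.2, and the exponent $1/3$ in Section 4.3 with its matching construction.

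## 4 Distance-Finding Algorithms

We first describe SplitCluster, which matches two halves of a logical error. We then reduce distance-finding to a matching problem with many parts, and solve that problem to obtain ClusterJoin.

### 4.1 SplitCluster Algorithm

#### 4.1.1 Enumeration of Half-Errors

We extend cluster search by allowing it to leave a check violated. A state is a pair $(P,\Sigma)$, where $P$ is a set of bits and $\Sigma$ is a set of checks. Its *residual* is $\sigma(P)\oplus\Sigma$. A *run* starts at $(\emptyset,\emptyset)$ and makes moves of three kinds:

- **Extend.** Add to $P$ a new bit of the least check in the residual.
- **Skip.** Toggle the least check of the residual in $\Sigma$.
- **Seed.** Add any new bit to $P$, and optionally toggle one of that bit's checks in $\Sigma$.

By induction, every check in the residual meets $P$. Hence at most $w-1$ extensions are available at any time. Put
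$$y=1-\frac2\ell,\qquad z=\frac{2}{\ell(w-1)},\qquad p=\Bigl\lceil\frac{\ell+2}{\varepsilon^2}\Bigr\rceil,\qquad \tau_b=y^{(\ell-2)b/4+p}\,z^{(1+\varepsilon)b/2}.$$
The *score* of a run with $s$ skips and $t$ extensions is $y^sz^t$. A run is *admissible* if it has at most $\ell b$ moves, at most $p$ seeds, and score at least $\tau_b$.

> **Algorithm 1: SplitCluster test**
>
> **Input:** $H$, $L$, $b$.
>
> **Output:** A logical error of weight at most $b$, or failure.
>
> **Method:**
> 1. List the final sets $P$ of all admissible runs, and sort them by syndrome.
> 2. For each syndrome, keep a lightest set $P$ and a lightest set $P'$ with $\lambda(P')\neq\lambda(P)$.
> 3. If some such pair has $|P|+|P'|\le b$, return $P\oplus P'$.

Step 2 finds a lightest pair with equal syndromes and different values of $\lambda$. This is because in any such pair, at least one member differs from $P$ in its value of $\lambda$. Any output is clearly a logical error of weight at most $b$.

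**Lemma 1.** The test takes time $n^C(\ell w)^{\varepsilon b}\beta^b$.

*Proof.* Fix the length of a run, and the times and choices of its seed moves. There are $n^{O(p)}$ possibilities. At every other move the available factors sum to at most $y+(w-1)z=1$. The scores of the corresponding runs therefore sum to at most 1, so at most $1/\tau_b$ of them are admissible.

Prefixes of admissible runs are admissible, so depth-first search lists them at polynomial cost per run. Finally, $y^{-(\ell-2)/2}z^{-1}=\beta^2$, which gives $1/\tau_b=y^{-p}z^{-\varepsilon b/2}\beta^b$. ∎

#### 4.1.2 Colouring a Minimum-Weight Error

It remains to split a minimum-weight logical error $V$ into two sets produced by admissible runs. The constructions in this subsection are used only in the analysis.

We first order the bits of $V$. Each check $c$ has a pending set $Q_c$, initially empty. To *insert* a bit is to add it to $Q_c$ for each of its checks $c$. Insert any $v_1\in V$. Then repeat the following steps while some pending set is nonempty.

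1. Let $c$ be the least check with $Q_c\ne\emptyset$.
2. If $|Q_c|$ is odd, choose an uninserted bit of $V$ in $c$ as the next bit $v_i$. Set $B_i=Q_c$, and then insert $v_i$.
3. Record $Q_c$ as a *group* and empty it.

Every group has even size. Thus $|Q_c|$ has the same parity as the number of inserted bits in $c$, and the bit needed in step 2 exists because $\sigma(V)=\emptyset$. At the end the inserted bits have empty syndrome, so by irreducibility they form all of $V$.

Each bit–check incidence of $V$ lies in exactly one group, so there are at most $\ell d/2$ groups. Exactly $d-1$ of them are *growth groups* $B_i\cup\{v_i\}$. The others are *closing groups*, and there are at most $(\ell/2-1)d+1$ of these. Each bit lies in at most $\ell$ of the sets $B_i$.

Set $B_1=\emptyset$. Let $I\subseteq\{1,\dots,d\}$ contain 1, and let $\xi\in\mathbb F_2^d$ be supported on $I$. Colour $V$ by the recursion
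$$\chi(v_i)=\xi_i+\sum_{u\in B_i}\chi(u)\pmod 2. \tag{1}$$
Let $A_0,A_1$ be the colour classes. A group is *mixed* if each colour occurs in it an odd number of times. The growth group of $v_i$ is mixed exactly when $\xi_i=1$. Let $s$ be the number of mixed groups.

**Lemma 2.** Each of $A_0,A_1$ is produced by a run with at most $\ell d$ moves, at most $|I|$ seeds and at most $s$ skips.

*Proof.* We build one run for each colour while following the process above. The run of a given colour maintains this invariant: its set $P$ consists of the inserted bits of that colour, and its residual consists of the checks $c$ for which $Q_c$ contains that colour an odd number of times.

The run of colour $\chi(v_1)$ starts by seeding $v_1$. When a check $c$ is selected, all earlier pending sets are empty. Hence $c$ is least in any residual that contains it. There are three cases.

- For a closing group, both runs skip $c$ if the group is mixed. Otherwise neither moves.
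- For a growth group with $\xi_i=0$, exactly one colour occurs an odd number of times in $B_i$. By (1) it is $\chi(v_i)$, and that run extends by $v_i$.
- For a growth group with $\xi_i=1$, the colour occurring an odd number of times in $B_i$ is the opposite of $\chi(v_i)$. That run skips $c$. The other run seeds $v_i$ and toggles $c$.

Each case preserves the invariant and uses at most one move of each run. Skips occur only at mixed groups, and seeds only at indices in $I$. ∎

By (1), $\chi(v_i)=\sum_jM_{ij}\xi_j$, where $M=(\mathbb 1+B)^{-1}$ over $\mathbb F_2$. Here $B$ is the strictly lower triangular matrix with $B_{ij}=1$ when $v_j\in B_i$. Since $|B_i|$ is odd for $i\ge2$, induction shows that the first column of $M$ is all ones.

**Lemma 3.** Suppose $\varepsilon^2d\ge\ell+2$. There are a set $I\ni1$ with $|I|\le p$ and a partition of $V$ into parts of size at most $\varepsilon^2d$ with the following property. The rows of $M$ belonging to bits in different parts differ in some column of $I$.

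*Proof.* Take $Y\subseteq V$ with $\theta:=|Y|/(\ell+2)\ge1$. Let $y_j$ count the ones in column $j$ of $M$ among the rows of $Y$. Then $y_1=|Y|$. The identity $M=\mathbb 1+MB$ gives
$$y_j\le1+\sum_{i:\,v_j\in B_i}y_i.$$
This sum has at most $\ell$ terms, all with $i>j$. For the largest $j$ with $y_j\ge\theta$ we therefore have
$$\theta\le y_j\le1+\ell\theta\le|Y|-\theta.$$
So column $j$ splits $Y$ into two sets, each of size at least $\theta$.

Start with the single part $V$ and with $I=\{1\}$. While some part has size greater than $\varepsilon^2d$, split it in this way and add $j$ to $I$. Every part has size at least $\varepsilon^2d/(\ell+2)$, so there are at most $p$ parts. The size of $I$ is at most the number of parts. ∎

*Proof of Theorem 2.* Let $b=d$. If $\varepsilon^2d<\ell+2$, then $d\le p$, and seeds alone produce the pair $V,\emptyset$.

Otherwise take $I$ from Lemma 3, and choose $\xi$ uniformly among the vectors supported on $I$. For bits $u,v$ in different parts, $\chi(u)+\chi(v)$ is uniform in $\mathbb F_2$. Summing over the parts $Y$,
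$$\mathbb E\,(|A_0|-|A_1|)^2\le\sum_Y|Y|^2\le\varepsilon^2d^2.$$
Hence $t:=\max(|A_0|,|A_1|)$ satisfies $\mathbb E\,t\le(1+\varepsilon)d/2$.

A closing group is mixed when a certain linear form in $\xi$ equals 1, which has probability $0$ or $1/2$. At most $|I|-1$ growth groups are mixed. Thus $\mathbb E\,s\le(\ell-2)d/4+p$.

The logarithm of $y^sz^t$ is linear in $s$ and $t$, so some $\xi$ has $y^sz^t\ge\tau_d$. For this $\xi$, both runs of Lemma 2 are admissible. Their sets have equal syndromes, different values of $\lambda$, and total size $d$. The test therefore succeeds, and Lemma 1 gives the running time. ∎

### 4.2 ClusterJoin: Reduction to a Join

Let $r$ be a large constant. Suppose we are given sets $R_1,\dots,R_r$, where each element of $R_i$ is a tuple $(x_{ij})_{j\ne i}$. A *consistent choice* is one tuple from each set such that $x_{ij}=x_{ji}$ for all $i\neq j$. The next proposition is proved in Section 4.3.

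**Proposition 4.** If $|R_i|\le N$ for all $i$, a consistent choice can be found, or shown not to exist, in $O_r\bigl(N^{(1/3+\delta_r)r}\bigr)$ operations on tuples. Here $\delta_r=O(r^{-1/4}\sqrt{\log r})$.

To apply it, we cut a logical error into $r$ bins that are cheap to list. Call two bits *adjacent* if they share a check. Each bit then has at most $\ell w$ neighbours. Put
$$m=\lceil b/r+b/r^2\rceil,\qquad p_r=2\ell r^2+1.$$
A *candidate* is a set of at most $m$ bits that is a disjoint union of at most $p_r$ connected sets.

A connected set of size $j$ is specified by a root, one of at most $4^j$ rooted plane trees, and a choice of neighbour for each tree edge. So there are at most $(nm+1)^{p_r}(4\ell w)^m$ candidates, and they can be listed in this time up to a polynomial factor.

Now let $V$ be a minimum-weight logical error. In each check, pair up the bits of $V$ arbitrarily, and join each pair by an edge. This gives a multigraph $G$ on $V$ of maximum degree at most $\ell$. Each component has empty syndrome, so $G$ is connected.

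**Lemma 5.** If $b=d$, then $V$ can be partitioned into $r$ candidates $V_1,\dots,V_r$, some possibly empty.

*Proof.* If $d<\ell r^2$, distribute the bits as evenly as possible.

Otherwise let $K=\lfloor d/(\ell r^2)\rfloor\ge d/(2\ell r^2)$, and root a spanning tree of $G$. Repeatedly remove a minimal subtree, consisting of a vertex and its remaining descendants, that has at least $K$ vertices. It has at most $1+\ell(K-1)\le d/r^2$ vertices. The final remainder is connected and has fewer than $K$ vertices.

This gives at most $d/K+1\le p_r$ connected pieces. Place them one at a time into the currently smallest of $r$ bins. Each bin ends with at most $d/r+d/r^2$ bits. ∎

Given a candidate $P$ and an index $i$, label each bit–check incidence of $P$ by an element of $\{1,\dots,r\}$. Let $x_{ij}$ be the set of checks that receive label $j$ an odd number of times. If $x_{ii}=\emptyset$, we say that $P$ *yields* the tuple $(x_{ij})_{j\ne i}$. In that case
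$$\sigma(P)=\bigoplus_{j\ne i}x_{ij}. \tag{2}$$

> **Algorithm 2: ClusterJoin test**
>
> **Input:** $H$, $L$, $b$.
>
> **Output:** A logical error of weight at most $b$, or failure.
>
> **Method:** For each row of $L$, all sizes $b_1,\dots,b_r\geq 0$ with sum $b$, and all parities $\pi_1,\dots,\pi_r$ with odd sum:
> 1. Let $R_i$ contain the tuples yielded by candidates of size $b_i$ that have parity $\pi_i$ on this row. Store one such candidate with each tuple.
> 2. Apply Proposition 4. If it finds a consistent choice, return the symmetric difference of the $r$ stored candidates.

*Proof of Theorem 1.* In a consistent choice, every $x_{ij}$ occurs twice in the sum of the equations (2). The output therefore has empty syndrome. It flips the chosen row of $L$ and has weight at most $b$.

Conversely, let $b=d$ and take the partition of Lemma 5. Label each incidence by the bin containing its partner in $G$. Then $x_{ii}=\emptyset$. Both $x_{ij}$ and $x_{ji}$ equal the set of checks that contribute an odd number of edges between $V_i$ and $V_j$. So some iteration has a consistent choice.

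There are $n^{O(r)}$ iterations. A candidate has at most $r^{\ell m}$ labellings, so we may take
$$N=(nm+1)^{p_r}\,(4\ell r^\ell w)^m.$$
Since $rm\le(1+1/r)b+r$ and we may assume $w\le n$, the test takes time
$$n^{O_{\ell,r}(1)}\,(4\ell r^\ell w)^{(1/3+\delta_r)(1+1/r)\,b}.$$
Choose $r$ so that $(1/3+\delta_r)(1+1/r)\le1/3+\varepsilon$. ∎

### 4.3 ClusterJoin: Solving the Join

We add the sets $R_i$ one at a time and store only the entries shared with sets not yet added. There are two ways to bound the size of this table. If a few entries of a tuple nearly determine it, each step has few extensions. If they do not, the stored entries take few values. Balancing the two bounds gives $1/3$.

#### 4.3.1 Uniform Parts

The following lemma is a version of the degree splitting in [11, 12], and we include a proof. Logarithms and entropies are to base $N\ge2$, unless another base is shown. Put $D=(1+\log_2N)^{2^{r-1}}$.

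**Lemma 6.** Each $R_i$ can be partitioned into $O(D\ln N)$ parts, in $N\,\mathrm{polylog}\,N$ operations, so that every part has the following property. Let $X$ be uniform on the part, and let $h(S)$ be the entropy of its restriction $X_S$ to a set $S$ of coordinates. For all $S\subseteq T$, each value of $X_S$ extends to at most $4D\,N^{h(T)-h(S)}$ values of $X_T$.

*Proof.* Let $R$ be the set of tuples not yet assigned to a part. For each tuple and each $S$, count the tuples of $R$ that agree with it on $S$, and round down to a power of two. At most $D$ vectors of rounded counts occur. Let $R'$ be the set of tuples with the most common vector $(\Delta_S)_S$. Then $|R'|\ge|R|/D$.

Let $X$ be uniform on $R'$. Counting in $R$ shows that a value of $X_S$ extends to at most $2\Delta_S/\Delta_T$ values of $X_T$. It also shows that $X_S$ takes at most $|R|/\Delta_S$ values. Hence
$$\log|R'|-h(S)\ge\log(\Delta_S/D).$$
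Each value of $X_T$ is shared by at most $2\Delta_T$ tuples, so
$$\log|R'|-h(T)\le\log(2\Delta_T).$$
Subtracting gives $2\Delta_S/\Delta_T\le4D\,N^{h(T)-h(S)}$.

Take $R'$ as a part and repeat. Each round removes at least a fraction $1/D$ of the remaining tuples. ∎

Fix one part of each $R_i$, with entropy function $h_i$. Each $h_i$ is monotone and submodular, vanishes on the empty set, and takes values in $[0,1]$.

#### 4.3.2 Tables

We first set aside indices that have a large influence on the others, in the spirit of correlation rounding [15]. Start with $Z=\emptyset$. While some $j\notin Z$ satisfies
$$\sum_{i\notin Z\cup\{j\}}\bigl(h_i(Z\cup\{j\})-h_i(Z)\bigr)>r^{1/4},$$
add $j$ to $Z$. The nonnegative quantity $\sum_{i\notin Z}(1-h_i(Z))$ starts at $r$ and drops by more than $r^{1/4}$ at each step. So there are at most $r^{3/4}$ steps.

If necessary, add one more index so that the complement $W$ of $Z$ has even size $q$. For $i\in W$ and $S\subseteq W\setminus\{i\}$, put
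$$g_i(S)=h_i(S\cup Z)-h_i(Z).$$
These functions are again monotone and submodular, vanish on the empty set, and take values in $[0,1]$. The stopping rule and submodularity give
$$\sum_{i\in W\setminus\{j\}}g_i(\{j\})\le r^{1/4}\qquad\text{for all } j\in W. \tag{3}$$

Fix mutually consistent tuples for the indices in $Z$, and discard all other tuples that disagree with them. Given an ordering of $W$, rename its elements $1,\dots,q$. Let $T_t$ be the set of values of $(x_{ij})_{i\le t<j\le q}$ that arise from consistent choices on $1,\dots,t$. We store one such choice with each value. We obtain $T_t$ by trying every entry of $T_{t-1}$ against every remaining tuple with index $t$.

Define
$$F_t=\sum_{i\le t}\bigl(1-g_i(\{1,\dots,i-1\})\bigr),\qquad J_t=\sum_{i\le t}g_i(\{t+1,\dots,q\}).$$
Lemma 6 bounds $|T_t|$ in two ways. Choosing whole tuples in order gives at most $(4D)^rN^{F_t}$ consistent choices. Choosing the stored entries separately for each $i\le t$ gives at most $(4D)^rN^{J_t}$ values. Therefore
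$$|T_t|\le(4D)^r\,N^{\min(F_t,J_t)}. \tag{4}$$

#### 4.3.3 Choice of Ordering

Put $a=4r^{3/4}\sqrt{2\ln(2r)}$.

**Lemma 7.** There is an ordering of $W$ such that it and its reverse both satisfy
$$\min(F_t,J_t)\le r/3+1/2+a\qquad\text{for all }1\le t\le q/2.$$

*Proof.* Choose the ordering uniformly at random. Let $\varphi(u)$ be the mean of $g_i(S)$ over a uniform $i\in W$ and a uniform $u$-element subset $S$ of $W\setminus\{i\}$.

The increment $\varphi(u+1)-\varphi(u)$ is the mean gain from adding a random new index to a random $u$-element set. By submodularity it is nonincreasing in $u$, as in Han's inequality [16]. Thus $\varphi$ is concave, with $\varphi(0)=0$.

Fix $t\le q/2$, and put $\psi=\varphi(q-t)$ and $\alpha=t/(2(q-t))\le1/2$. Concavity gives $\varphi(u)\ge u\psi/(q-t)$ for $u<t$. Hence
$$\mathbb E J_t=t\psi,\qquad \mathbb E F_t=\sum_{u=0}^{t-1}(1-\varphi(u))\le t-\alpha(t-1)\psi.$$
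It follows that $\mathbb EF_t+\alpha\,\mathbb EJ_t\le t+1/2$, and so
$$\min(\mathbb EF_t,\mathbb EJ_t)\le\frac{t}{1+\alpha}+\frac12=\frac{2t(q-t)}{2q-t}+\frac12\le\frac q3+\frac12.$$
The last inequality is equivalent to $(q-2t)(2q-3t)\ge0$.

Now swap two indices $j,j'$ in the ordering. In either $F_t$ or $J_t$, the terms at the two swapped positions change by at most 1 each. The term of any other index $i$ changes by at most $g_i(\{j\})+g_i(\{j'\})$. By (3), the total change is at most $2+2r^{1/4}\le4r^{1/4}$.

We use the Azuma–Hoeffding inequality for permutations [17]. It states that if a function $f$ of a uniform ordering of $q$ items changes by at most $c$ under any swap, then
$$\Pr[f>\mathbb Ef+a]\le\exp\bigl(-a^2/(2qc^2)\bigr).$$
With $c=4r^{1/4}$ this probability is at most $1/(2r)$. For each $t$ and each direction, apply the inequality to whichever of $F_t,J_t$ has the smaller mean. There are $q\le r$ such events, so with positive probability none occurs. ∎

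*Proof of Proposition 4.* Compute the partitions of Lemma 6. Try every choice of parts, every $Z$ with $|Z|\le r^{3/4}+1$ and $q$ even, every ordering of $W$, and every consistent choice of tuples on $Z$.

In each attempt, compute $T_1,\dots,T_{q/2}$ for the ordering and for its reverse. Abandon the attempt if a table would exceed $(4D)^rN^{\lceil r/3+1/2+a\rceil}$ entries. The two final tables describe the same coordinates, and any common value gives a consistent choice on all $r$ indices.

Suppose a consistent choice exists. Take the parts containing it, the set $Z$ constructed above, its tuples on $Z$, and the ordering of Lemma 7. By (4) this attempt is not abandoned, and so it finds a common value.

There are $N^{r^{3/4}+1}\,\mathrm{polylog}\,N$ attempts. Each costs the table bound times $N\,\mathrm{polylog}\,N$. The total exponent is $r/3+O(r^{3/4}\sqrt{\log r})$. ∎

## 5 Algorithm Comparison

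### 5.1 Code and Circuit Families

Table 2 evaluates $\beta$ for some common weights. The third row uses the weights of the lifted product codes in [1]. The last uses those of the single-basis decoding matrices in [18].

| Family | $(\ell,w)$ | Cluster base $w-1$ | $\beta$, rounded up |
|---|---|---|---|
| Bivariate bicycle codes | $(3,6)$ | 5 | 3.61 |
| Weight-eight bicycle codes | $(4,8)$ | 7 | 5.30 |
| Lifted product codes | $(5,8)$ | 7 | 6.14 |
| Bivariate bicycle circuits | $(6,35)$ | 34 | 15.15 |

*Table 2: Bases of the worst-case bounds.*

In each row, Theorem 2 improves the cluster bound by a factor exponential in $d$, provided $d/\log n\to\infty$.

### 5.2 Optimality for Syndrome Tables

Call a set of syndromes an *$\eta$-cover* if, for every minimum-weight logical error $V$, it contains $\sigma(A)$ for some $A\subseteq V$ with $\bigl||A|-d/2\bigr|\le\eta d$.

If ClusterJoin is run to completion at $b=d$, its middle tables and the tuples on $Z$ determine such a cover. To see this, take $A$ to be the union of the bins in the first half of the ordering. Both $A$ and its complement in $V$ consist of at most $r/2+|Z|$ bins, so we obtain $\eta=O(r^{-1/4}+r/d)$.

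**Theorem 3.** For every $\varepsilon>0$ there are $\eta>0$, $\ell$ and $w_0$ with the following property. For each $w\ge w_0$ there are instances with column weight $\ell$, row weight at most $w$, arbitrarily large distance $d$ and $n\le wd$, in which every $\eta$-cover has at least $w^{(1/3-\varepsilon)d}$ elements.

*Proof.* Take a connected $\ell$-regular graph $\Gamma$ on $d$ vertices whose second largest eigenvalue is at most $2\sqrt\ell$. Such graphs exist for infinitely many $\ell$, each with arbitrarily large $d$ [19]. A vertex set $U$ spans at most $\ell|U|^2/(2d)+\sqrt\ell\,|U|$ edges. If $|U|\le(1/2+\eta)d$, this is at most $\rho|U|$, where
$$\rho=\bigl\lceil(1/4+\eta/2)\ell+\sqrt\ell\,\bigr\rceil.$$
We take $\ell$ large and $\eta$ small, so that $\rho<\ell/2$.

Let $Q$ be the largest power of two with $2Q^{\ell-\rho}\le w$. At each vertex $u$, independently choose a uniformly random subspace $\mathcal C_u$ of codimension $\rho$ in the space of $\mathbb F_Q$-labellings of its $\ell$ edges. Let $\mathcal T$ be the resulting Tanner code [20], which consists of the edge labellings that satisfy every $\mathcal C_u$. Counting constraints gives $|\mathcal T|\ge Q^{(\ell/2-\rho)d}$.

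Call a word of $\mathcal T$ *small* if its nonzero edges touch at most $(1/2+\eta)d$ vertices. For a set $U$ of at most this size, at most $Q^{\rho|U|}$ labellings touch exactly $U$. Each of them lies in $\mathcal T$ with probability at most $Q^{-\rho|U|}$. So we can fix the subspaces in such a way that there are at most $2^d$ small words.

Define the instance as follows.

- The bits are the pairs $(u,x)$ with $x\in\mathcal C_u$.
- The checks are the pairs $(e,f)$, with $e$ an edge and $f\in\mathbb F_Q$.
- Bit $(u,x)$ lies in check $(e,x_e)$ for each edge $e$ at $u$.
- The single row of $L$ marks the bits at one fixed vertex.

The stated bounds on the weights and on $n$ hold by the choice of $Q$.

Consider a set with empty syndrome. Summing the checks of an edge shows that the numbers of its bits at the two endpoints have equal parity. A logical error therefore has an odd number of bits at every vertex. Hence the distance is $d$, and the minimum-weight logical errors correspond exactly to the words of $\mathcal T$.

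A subset of such an error corresponds to a vertex set $U$. Its syndrome lists the edges leaving $U$, together with their labels. Since $\Gamma$ is connected, this determines the bipartition and the word's values on the cut.

Two words that agree on the cut differ by the sum of two words, one supported on each side. For a bipartition allowed in an $\eta$-cover, both of these are small. So one syndrome serves at most $4^d$ minimum-weight errors, and every $\eta$-cover has size at least
$$4^{-d}\,Q^{(\ell/2-\rho)d}.$$
Since $w<2(2Q)^{\ell-\rho}$, this is at least $(w^{\kappa}/C_\ell)^d$, where $\kappa=(\ell/2-\rho)/(\ell-\rho)$ and $C_\ell$ depends only on $\ell$.

As $\eta\to0$ and $\ell\to\infty$ we have $\kappa\to1/3$. Choose them so that $\kappa>1/3-\varepsilon/2$, and then choose $w_0$ so that $w_0^{\varepsilon/2}\ge C_\ell$. ∎

Theorem 3 is not a lower bound for all algorithms. It applies to methods whose tables account for every minimum-weight error.

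## 6 Conclusions and Future Work

For bounded column weight, we have lowered the exponent of $w$ in exact distance-finding from $d$ to $(1/3+o(1))d$. We have also lowered the base explicitly at the weights of widely studied quantum LDPC codes and circuits. Both algorithms are deterministic and need no assumption on girth, symmetry or geometry.

The improvements are asymptotic. Both algorithms use exponential memory and carry polynomial factors of high degree, and ClusterJoin has a very large constant in its base. We have not implemented them, and we do not claim that they outrun the solvers of [6, 7] at current code sizes.

It remains open whether the number of seeds in SplitCluster can be made small enough for practical use alongside existing pruning rules. It is also open whether the best exponent for $\ell=3$ is below $1/3$, and whether methods outside the scope of Theorem 3 can do better for all $\ell$.
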